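\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\title{Eventually Positive Semigroups\\ with Arbitrary Peripheral Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spb}{s}
\newcommand{\one}{\mathbf 1}
\newcommand{\per}{\mathrm{per}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calB}{\mathcal B}

\begin{document}
\maketitle

\begin{abstract}
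  Daners, Gl\"uck and Kennedy characterised individually eventually strongly positive semigroups on $C(K)$ whose peripheral spectrum is finite and consists of poles. We give a characterisation which only requires the spectral bound to be a pole: the rescaled semigroup either converges strongly to a strongly positive operator, or is asymptotically isometric to a rotation of the circle. For metrisable $K$ the second alternative can occur precisely when $K$ has no isolated points and the peripheral spectrum contains a full arithmetic progression through the spectral bound. In all other cases the pole assumption can be replaced by a condition on eigenspaces which is necessary for convergence. The proofs rest on a cyclicity theorem valid on every Banach lattice, which also answers a question of Arora and Gl\"uck.
\end{abstract}

\section{Introduction}

Solutions of a linear evolution equation with positive initial value may change sign at first and yet be positive from some time on. This happens, for instance, for certain fourth order parabolic equations and delay equations. The general theory of the phenomenon began with the work of Daners, Gl\"uck and Kennedy \cite{DGK}, who related it to convergence to equilibrium under a restrictive assumption on the spectrum. Our aim is to find out exactly how much of that assumption is needed.

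To state the results we fix some notation. Let $K$ be a non-empty compact Hausdorff space. For $f\in C(K)$ we write $f>0$ if $0\le f\ne0$, and $f\gg0$ if $f\ge\varepsilon\one$ for some $\varepsilon>0$. An operator or functional $Q$ is \emph{strongly positive}, written $Q\gg0$, if $Qf\gg0$ for all $f>0$. A $C_0$-semigroup $(e^{tA})_{t\ge0}$ is \emph{real} if it preserves real functions. It is \emph{individually eventually strongly positive} if every $f>0$ satisfies $e^{tA}f\gg0$ for all $t$ beyond some time depending on $f$. The spectral bound is denoted by $\spb(A)$, and $\sigma_\per(A):=\sigma(A)\cap(\spb(A)+i\bbR)$ is the peripheral spectrum.

Suppose that $\sigma_\per(A)$ is \emph{finite and consists of poles of the resolvent}. The main result of \cite[Theorems~1.1 and~5.4]{DGK} then says that a real semigroup on $C(K)$ is individually eventually strongly positive if and only if $e^{t(A-\spb(A)I)}$ converges strongly to an operator $Q\gg0$. It also expresses this property in spectral terms. The extension to Banach lattices in \cite[Theorem~5.2]{DGK2} retains the assumption on $\sigma_\per(A)$.

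Later work replaces that assumption by others. Arora and Gl\"uck obtain convergence of individually eventually positive semigroups with relatively compact orbits and bounded imaginary point spectrum \cite[Corollary~2.2]{AG}. For bounded, mean ergodic semigroups which are norm continuous at infinity they need \emph{uniform} eventual positivity, that is, a positivity time independent of $f$ \cite[Theorem~3.1]{AG}, and they ask whether this can be avoided \cite[Remark~3.4]{AG}. Arora's theorems on cyclicity and on peripheral eigenvalues \cite[Section~4]{Ar} are likewise of uniform type. For recent progress on other aspects of individual eventual positivity see \cite{Arn,Do}.

We say that $\sigma_\per(A)$ \emph{contains a progression} if it contains $\spb(A)+i\beta\bbZ$ for some $\beta>0$. We also use the condition
\begin{equation}
  \tag{E}\label{E}
  \ker(\spb(A)I-A)\ne\{0\}\quad\text{and}\quad\dim\ker(\spb(A)I-A')=1 .
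\end{equation}

\begin{theorem}\label{thm:conv}
  Let $A$ generate a real $C_0$-semigroup on $C(K)$ with $\spb(A)>-\infty$. Assume that
  \begin{enumerate}[\upshape(a)]
  \item $\sigma_\per(A)$ contains no progression, or
  \item $K$ has an isolated point.
  \end{enumerate}
  Then the following assertions are equivalent.
  \begin{enumerate}[\upshape(i)]
  \item The semigroup is individually eventually strongly positive and \eqref{E} holds.
  \item $e^{t(A-\spb(A)I)}$ converges strongly to an operator $Q\gg0$ as $t\to\infty$.
  \end{enumerate}
  If $\spb(A)$ is a pole of the resolvent, then \eqref{E} can be omitted from {\upshape(i)}. In case {\upshape(b)}, the second half of \eqref{E} can always be omitted.
\end{theorem}

Here $\sigma_\per(A)$ may be uncountable and need not contain any pole. Condition (a) holds for every eventually norm continuous semigroup. One would like to dispense with (a) and (b) altogether, at least if $\spb(A)$ is a pole. This is impossible, but there is exactly one other type of behaviour. We write $\bbT$ for the unit circle.

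\begin{theorem}\label{thm:dich}
  Let $A$ generate a real $C_0$-semigroup on $C(K)$ with $\spb(A)>-\infty$. Assume that $\spb(A)$ is a pole of the resolvent, or that \eqref{E} holds and $\spb(A)$ is isolated in $\sigma_\per(A)$. Put $T(t):=e^{t(A-\spb(A)I)}$. The semigroup is individually eventually strongly positive if and only if one of the following mutually exclusive assertions holds.
  \begin{enumerate}[\upshape(I)]
  \item $T(t)$ converges strongly to an operator $Q\gg0$ as $t\to\infty$.
  \item There are $\beta>0$, a function $0\ll u\in\ker(\spb(A)I-A)$ and a strongly positive operator $J\colon C(K)\to C(\bbT)$ with dense range and $Ju=\one$, such that
    \[
      (JT(t)f)(w)=(Jf)(e^{i\beta t}w)
      \quad\text{and}\quad
      \lim_{t\to\infty}\|u^{-1}T(t)f\|_\infty=\|Jf\|_\infty
    \]
    for all $f\in C(K)$, $w\in\bbT$ and $t\ge0$.
  \end{enumerate}
\end{theorem}

The third theorem shows that the alternative ``(a) or (b)'' in Theorem~\ref{thm:conv} is optimal, for each infinite metrisable $K$ and each conceivable peripheral spectrum.

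\begin{theorem}\label{thm:sharp}
  Let $K$ be an infinite compact metrisable space and let $\Sigma\subseteq i\bbR$ be closed with $0\in\Sigma=-\Sigma$. Consider the real, individually eventually strongly positive $C_0$-semigroups on $C(K)$ which satisfy \eqref{E} and $\sigma_\per(A)=\Sigma$.
  \begin{enumerate}[\upshape(i)]
  \item One of them converges strongly.
  \item One of them fails to converge strongly if and only if $K$ has no isolated points and $i\beta\bbZ\subseteq\Sigma$ for some $\beta>0$.
  \end{enumerate}
  If $0$ is isolated in $\Sigma$, these semigroups can be chosen such that $0$ is a simple pole of the resolvent.
\end{theorem}

Let us comment on the three results. Theorem~\ref{thm:sharp}(ii) shows that alternative (II) occurs, for example on $C([0,1])$. Theorem~\ref{thm:sharp}(i) shows that the peripheral spectrum of an individually eventually positive semigroup need not be cyclic, so the usual route from positivity to convergence is closed. What is cyclic is a smaller set, namely the spectrum of the shift on the bounded complete trajectories of the dual semigroup. The key observation is that these trajectories form a Banach lattice even if no single operator $e^{tA}$ with $t>0$ is positive.

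Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:lattice} contains the cyclicity theorem and the answer to the question of Arora and Gl\"uck. We prove Theorems~\ref{thm:conv} and~\ref{thm:dich} in Section~\ref{sec:CK}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}. In Section~\ref{sec:final} we return to general Banach lattices and improve \cite[Theorem~5.2]{DGK2}.

\section{Preliminaries}\label{sec:prelim}

Banach spaces and Banach lattices are complex unless stated otherwise. We write $R(\lambda,A)$ for the resolvent, $\omega_0(A)$ for the growth bound, and $\varphi\otimes u$ for the operator $f\mapsto\langle\varphi,f\rangle u$. A semigroup on a Banach lattice is \emph{individually eventually positive} if every $f\ge0$ satisfies $e^{tA}f\ge0$ for all large $t$. A subset of $i\bbR$ is \emph{cyclic} if it contains $i\gamma\bbZ$ whenever it contains $i\gamma$. We use the following known facts.

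\begin{enumerate}[(F1)]
\item Let $(e^{tA})_{t\ge0}$ be individually eventually positive. If $\spb(A)$ is a pole of the resolvent, it has a positive eigenvector. If the semigroup is real and acts on $C(K)$, then $\omega_0(A)=\spb(A)$. See \cite[Theorems~7.7 and~7.8]{DGK}.
\item The range of a positive projection $\Pi$ on a Banach lattice is a Banach lattice for the induced order and an equivalent norm. The infimum of two real elements $x,y$ in the range is $\Pi(x\wedge y)$. See \cite[Proposition~III.11.5]{Sch}.
\item Let $B$ generate a bounded $C_0$-group on a non-zero Banach space. Then $\emptyset\ne\sigma(B)\subseteq i\bbR$, and $e^{\tau B}=I$ whenever $e^{\tau\sigma(B)}=\{1\}$. This is the weak spectral mapping theorem \cite[Theorem~IV.3.16]{EN} combined with Gelfand's theorem on doubly power bounded operators. Restricting to spectral subspaces shows that isolated points of $\sigma(B)$ are simple poles.
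\item Let $B$ generate a bounded positive semigroup on a Banach lattice. Then $\sigma(B)\cap i\bbR$ is cyclic \cite[C-III, Proposition~2.9 and Theorem~2.10]{Na}. If the semigroup is irreducible and $0$ is a pole of the resolvent, then $\sigma(B)\cap i\bbR=i\beta\bbZ$ for some $\beta\ge0$, and these points are algebraically simple poles \cite[C-III, Theorem~3.12]{Na}.
\end{enumerate}

We fix a Banach limit $\Lambda$, that is, a positive translation invariant functional with $\Lambda\one=1$ on the space of all bounded functions on $[0,\infty)$. We write $\Lambda_s\,a(s)$ for $\Lambda a$. It equals $\lim_{s\to\infty}a(s)$ if this limit exists.

Let $T(t)=e^{tA}$ be a bounded $C_0$-semigroup on a Banach space $E$. Denote by $\calB$ the space of all bounded functions $\bbR\to E'$, with the supremum norm. The \emph{bounded complete trajectories} of the dual semigroup form the closed subspace
\[
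  Z:=\{z\in\calB\colon z(t+s)=T(s)'z(t)\text{ for all }t\in\bbR,\ s\ge0\}.
\]
The shifts $U(r)z:=z(\,\cdot+r)$ form a group of isometries on $Z$. Let $Y$ be the subspace of uniformly norm continuous trajectories. Then $U$ is a $C_0$-group on $Y$. We denote its generator by $B$ and put
\[
  \sigma_\infty(A):=\sigma(B).
\]
Such trajectories are a standard tool in stability theory; see \cite{De,Vu} and the survey \cite{BS}. We include a proof of the properties we need.

\begin{lemma}\label{lem:traj}
  In the above situation the following assertions hold.
  \begin{enumerate}[\upshape(i)]
  \item If $t_n\to\infty$, $(\varphi_n)$ is bounded in $E'$ and $\mathcal U$ is a free ultrafilter on $\bbN$, then the weak$^*$ limits $z(t):=\lim_{\mathcal U}T(t_n+t)'\varphi_n$ define an element of $Z$.
  \item $T(t)f\to0$ if and only if $\langle z(0),f\rangle=0$ for all $z\in Z$.
  \item $\sigma_\infty(A)\subseteq\sigma(A)\cap i\bbR$. For $\gamma\in\bbR$, the space $\ker(i\gamma I-B)$ consists of the functions $t\mapsto e^{i\gamma t}\psi$ with $\psi\in\ker(i\gamma I-A')$.
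  \item If $\tau>0$ and $e^{\tau\sigma_\infty(A)}\subseteq\{1\}$, then every $z\in Z$ is $\tau$-periodic, and $T(t+\tau)f-T(t)f\to0$ for all $f\in E$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) This follows from the weak$^*$ continuity of $T(s)'$.

  (ii) Necessity follows from $\langle z(0),f\rangle=\langle z(-t),T(t)f\rangle$. For sufficiency apply (i) to $t_n\to\infty$ and unit vectors $\varphi_n$ with $\langle\varphi_n,T(t_n)f\rangle\to\limsup_{t\to\infty}\|T(t)f\|$.

  (iii) For $\lambda\in\varrho(A)$ put $\tilde R(\lambda)z:=R(\lambda,A)'z(\cdot)$. This operator maps $Z$ into $Y$, because $\|(T(r)-I)R(\lambda,A)\|\to0$ as $r\downarrow0$. On $Y$ the family $\tilde R$ satisfies the resolvent identity, and $\tilde R(1)=R(1,B)$ by the Laplace transform formula. Hence $\tilde R(\lambda)$ is the inverse of $\lambda I-B$. The description of the eigenspaces is immediate from the definition of $Z$.

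  (iv) By (F3), $U(\tau)=I$ on $Y$. Thus $\tilde R(1)z$ is $\tau$-periodic for every $z\in Z$. So is $z$, since $R(1,A)'$ is injective. Now apply (ii) to $T(\tau)f-f$.
\end{proof}

\section{Cyclicity at infinity}\label{sec:lattice}

Throughout this section $T(t)=e^{tA}$ is a bounded $C_0$-semigroup on a Banach lattice $E$ such that
\begin{equation}\label{eq:ap}
  \dist(T(t)f,E_+)\to0\quad\text{as $t\to\infty$, for every }f\in E_+ .
\end{equation}
This is the individual asymptotic positivity of \cite[Section~8]{DGK2}. It is weaker than individual eventual positivity.

Reducing to a positive semigroup on an auxiliary lattice is a familiar strategy. In \cite{DGK} and \cite[Theorem~2.1]{AG} the lattice is the range of a spectral or a Jacobs--de Leeuw--Glicksberg projection. In \cite{Gl,Ar} it is built from an ultrapower, which requires uniformity. The following lattice needs neither compactness nor uniformity. Note that $\calB$ is a Banach lattice for the pointwise order.

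\begin{proposition}\label{prop:lattice}
  The formula
  \[
    \langle(\Pi\zeta)(t),f\rangle:=\Lambda_s\langle\zeta(t-s),T(s)f\rangle
    \qquad(\zeta\in\calB,\ t\in\bbR,\ f\in E)
  \]
  defines a positive projection of $\calB$ onto $Z$. For the pointwise order and an equivalent norm, $Z$ is a Banach lattice, $Y$ is a closed sublattice of $Z$, and $U$ is a bounded positive $C_0$-group on $Y$.
\end{proposition}
\begin{proof}
  The operator $\Pi$ is bounded because the semigroup is. For $r\ge0$ the translation invariance of $\Lambda$ gives
  \[
    \langle(\Pi\zeta)(t),T(r)f\rangle
    =\Lambda_s\langle\zeta(t-s),T(s+r)f\rangle
    =\Lambda_s\langle\zeta(t+r-s),T(s)f\rangle
    =\langle(\Pi\zeta)(t+r),f\rangle ,
  \]
  so $\Pi\zeta\in Z$. For $z\in Z$ we have $\langle z(t-s),T(s)f\rangle=\langle z(t),f\rangle$, so $\Pi z=z$.

  Let $\zeta\ge0$ and $f\ge0$. By \eqref{eq:ap} there are $f_s\in E_+$ with $T(s)f-f_s\to0$. Hence $\langle(\Pi\zeta)(t),f\rangle=\Lambda_s\langle\zeta(t-s),f_s\rangle\ge0$. Thus $\Pi$ is positive, and (F2) applies.

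  Each $U(r)$ is positive with positive inverse, so it is a lattice isomorphism of $Z$. As the lattice operations of $Z$ are continuous, the subspace $Y$ on which $U$ is strongly continuous is a sublattice.
\end{proof}

\begin{theorem}\label{thm:cyclic}
  The set $\sigma_\infty(A)$ is cyclic. Moreover, the following assertions are equivalent.
  \begin{enumerate}[\upshape(i)]
  \item $T(t)$ converges strongly as $t\to\infty$.
  \item The semigroup is mean ergodic and $\sigma_\infty(A)$ contains no set $i\beta\bbZ$ with $\beta>0$.
  \end{enumerate}
  In particular, if $\sigma(A)$ contains no such set, then mean ergodicity is equivalent to strong convergence.
\end{theorem}
\begin{proof}
  Cyclicity follows from Proposition~\ref{prop:lattice} and (F4).

  ``(i) $\Rightarrow$ (ii)'' Mean ergodicity is clear. We have $T(t)(T(\tau)f-f)\to0$ for all $\tau>0$ and $f\in E$. By Lemma~\ref{lem:traj}(ii) all trajectories are constant, so $B=0$.

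  ``(ii) $\Rightarrow$ (i)'' Cyclicity forces $\sigma_\infty(A)\subseteq\{0\}$. By Lemma~\ref{lem:traj}(iv) and boundedness, $T(t)\to0$ strongly on the closed span of the vectors $T(\tau)f-f$. By mean ergodicity, this space is a complement of the fixed space.

  The last assertion follows from Lemma~\ref{lem:traj}(iii).
\end{proof}

If a bounded semigroup is norm continuous at infinity, then $\sigma(A)\cap i\bbR$ is bounded \cite[Theorem~1.9]{MM}. Hence \cite[Theorem~3.1]{AG} remains true for individually eventually positive semigroups, which answers the question in \cite[Remark~3.4]{AG}.

Next we show that an isolated spectral value at $0$ forces asymptotic periodicity.

\begin{theorem}\label{thm:periodic}
  Suppose that $\dim\ker A'=1$ and that $0$ is isolated in $\sigma(A)\cap i\bbR$. Then $\sigma_\infty(A)=i\beta\bbZ$ for some $\beta\ge0$, and $\dim\ker(ik\beta I-A')=1$ for all $k\in\bbZ$. If $\beta>0$, then every $z\in Z$ has period $2\pi/\beta$.
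\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:traj}(iii) and (F3), $0$ is a simple pole of $R(\cdot,B)$ and its spectral projection $P_B$ has rank one. We show that $(U(t))_{t\ge0}$ is irreducible on $Y$.

  Let $F\ne\{0\}$ be a closed ideal of $Y$ invariant under $U(t)$ for $t\ge0$. Then $F$ is invariant under $R(\lambda,B)$ for $\operatorname{Re}\lambda>0$. Since $\sigma(B)$ is a proper closed subset of $i\bbR$, the set $\varrho(B)$ is connected. So $F$ is invariant under all resolvent operators, and therefore under $P_B$ and under $U(t)$ for $t<0$. We obtain bounded positive groups on $F$ and on $Y/F$.

  By (F3) and (F4), the generator of a bounded positive group on a non-zero Banach lattice has $0$ in its spectrum. Hence $R(\cdot,B)|_F$ is singular at $0$, that is, $P_BF\ne\{0\}$. As $P_B$ has rank one, $\im P_B\subseteq F$. The resolvent induced on $Y/F$ is therefore regular at $0$, and so $F=Y$.

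  The assertions now follow from (F4) and Lemma~\ref{lem:traj}(iii) and (iv).
\end{proof}

\section{Eventually strongly positive semigroups on $C(K)$}\label{sec:CK}

We now prove the first two theorems of the introduction. After rescaling we may assume that $\spb(A)=0$, and we write $T(t)=e^{tA}$. We begin with Perron--Frobenius properties. When $0$ is a pole, parts (ii) and (iii) below are essentially contained in \cite[Section~5]{DGK}.

\begin{lemma}\label{lem:PF}
  Let $(T(t))_{t\ge0}$ be a real, individually eventually strongly positive semigroup on $C(K)$ with $\spb(A)=0$.
  \begin{enumerate}[\upshape(i)]
  \item $A$ has no eigenvalue in $i\bbR\setminus\{0\}$.
  \item If $\ker A\ne\{0\}$, then $\ker A$ is spanned by some $u\gg0$, the semigroup is bounded, and $\ker A'$ contains some $\varphi\gg0$ with $\langle\varphi,u\rangle=1$.
  \item If $0$ is a pole of the resolvent, then it is simple and \eqref{E} holds.
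  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $v$ be real with $T(\tau)v=v$ for some $\tau>0$. We claim that $v\ge0$ or $v\le0$. Otherwise there is $t_0\in\tau\bbN$ with $T(t_0)v^\pm\gg0$. Since $|v|=|T(t_0)v^+-T(t_0)v^-|$, we get
  \[
    T(t_0)|v|-|v|=2\bigl(T(t_0)v^+\wedge T(t_0)v^-\bigr)\gg0 .
  \]
  So $T(t_0)|v|\ge(1+\varepsilon)|v|$ for some $\varepsilon>0$. Choose $t_1$ such that $T(t_1)|v|\gg0$ and $T(t+t_0)|v|\ge(1+\varepsilon)T(t)|v|$ for all $t\ge t_1$. Then $T(t_1+nt_0)|v|\ge(1+\varepsilon)^nT(t_1)|v|$ for all $n\in\bbN$. Hence $\omega_0(A)>0$, contrary to (F1).

  (i) An eigenvalue $i\gamma\ne0$ yields a real $v\ne0$ with $T(\pi/|\gamma|)v=-v$. By the claim we may assume that $v>0$. But then $T(t)v=-v$ for arbitrarily large $t$, a contradiction.

  (ii) By the claim, every non-zero real $v\in\ker A$ satisfies $v\gg0$ or $-v\gg0$. Fix $0\ll u\in\ker A$ and $x\in K$. For real $v\in\ker A$ the function $v-\frac{v(x)}{u(x)}u$ vanishes at $x$, so it is zero. Thus $u$ spans $\ker A$. If $f$ is real and $|f|\le cu$, then $|T(t)f|\le cu$ for large $t$. The semigroup is therefore bounded by the uniform boundedness principle. Finally, $\langle\varphi,f\rangle:=\Lambda_s(T(s)f)(x)/u(x)$ defines a positive fixed functional with $\langle\varphi,u\rangle=1$. It is strongly positive since $\langle\varphi,f\rangle=\langle\varphi,T(t)f\rangle$ for all $t$.

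  (iii) By (ii) the semigroup is bounded, so the pole is simple. Its spectral projection $P$ has range $\ker A$, and hence $\ker A'=\im P'$ is one-dimensional.
\end{proof}

In the situation of Lemma~\ref{lem:PF}(ii) we may conjugate by the multiplication with $u$, and thus assume that $u=\one$. Then $\varphi$ is a probability measure. The \emph{mass} $m(z):=\langle z(t),\one\rangle$ of a trajectory $z\in Z$ does not depend on $t$, and
\begin{equation}\label{eq:mass}
  m(\Pi\zeta)=\Lambda_s\langle\zeta(-s),\one\rangle\qquad(\zeta\in\calB).
\end{equation}
A positive trajectory of mass zero vanishes. If in addition $\dim\ker A'=1$, then $\overline{\im A}=\ker\varphi$ by the Hahn--Banach theorem. In that case the semigroup is mean ergodic with projection $\varphi\otimes\one\gg0$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
  ``(ii) $\Rightarrow$ (i)'' The semigroup is real and $T(t)f\to Qf\gg0$ for $f>0$, so it is individually eventually strongly positive. We have $\ker A=\im Q\ne\{0\}$ and $\ker A'=\im Q'$. By Lemma~\ref{lem:PF}(ii), $Q$ has rank one, and \eqref{E} follows.

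  ``(i) $\Rightarrow$ (ii)'' We assume that $u=\one$. In case (a) the assertion follows from Theorem~\ref{thm:cyclic}, since the semigroup is mean ergodic with strongly positive projection.

  In case (b) we only use that $\ker A\ne\{0\}$. Let $x_0$ be an isolated point. Its indicator function $e$ is continuous, so $T(t_0)e\ge\varepsilon\one$ for some $t_0,\varepsilon>0$. Every positive $z\in Z$ satisfies
  \[
    z(t)(\{x_0\})=\langle z(t-t_0),T(t_0)e\rangle\ge\varepsilon\,m(z)\qquad(t\in\bbR).
  \]
  If $z_1,z_2\in Z$ are positive and non-zero, it follows that $z_1(t)\wedge z_2(t)\ge c\,\delta_{x_0}$ for some $c>0$ and all $t$. By \eqref{eq:mass}, their infimum $\Pi(z_1\wedge z_2)$ in $Z$ has mass at least $c$. So the positive and negative part of a real element of the lattice $Z$ cannot both be non-zero. For real $z\in Z$ the trajectory $z-m(z)\varphi$ thus has a sign and has mass zero, and so it vanishes. Hence $Z$ is spanned by the constant trajectory $\varphi$. Lemma~\ref{lem:traj}(ii), applied to $f-\langle\varphi,f\rangle\one$, gives $T(t)f\to\langle\varphi,f\rangle\one$.

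  The statement about poles follows from Lemma~\ref{lem:PF}(iii).
\end{proof}

\begin{remark}\label{rem:general}
  Assume neither (a) nor (b). The same proof shows that (ii) holds if and only if (i) holds and $\sigma_\infty(A-\spb(A)I)$ contains no set $i\beta\bbZ$ with $\beta>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
  Clearly (I) implies individual eventual strong positivity. Assume (II), with $u=\one$ without loss of generality, and let $f>0$. There are $c,\varepsilon>0$ with $\varepsilon\one\le Jf\le c\one$. Then
  \[
    \|c\one-T(t)f\|_\infty\to\|c\one-Jf\|_\infty\le c-\varepsilon ,
  \]
  so $T(t)f\gg0$ for large $t$. If (I) and (II) both held, every $Jf$ would be rotation invariant, and $J$ could not have dense range.

  Conversely, let the semigroup be individually eventually strongly positive. By Lemma~\ref{lem:PF}, \eqref{E} holds under either hypothesis, and we may assume that $u=\one$. Let $\beta$ be as in Theorem~\ref{thm:periodic}. If $\beta=0$, then (I) holds by Theorem~\ref{thm:cyclic}. Let $\beta>0$, so that all trajectories have period $\tau:=2\pi/\beta$. We establish (II) in four steps.

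  \emph{Step 1: If $z\in Y$, then the pointwise modulus $|z|$ belongs to $Y$.} Put $\tilde z:=\Pi|z|$. Then $\tilde z\ge|\Pi z|=|z|$. By \eqref{eq:mass} the function
  \[
    a(s):=\langle\tilde z(-s)-|z(-s)|,\one\rangle=m(\tilde z)-\|z(-s)\|
  \]
  satisfies $\Lambda a=0$. It is non-negative, continuous and periodic. If it were non-zero, a finite sum of its translates would be bounded away from zero, which contradicts $\Lambda a=0$. Hence $a=0$ and $|z|=\tilde z\in Z$. Moreover, $|z|$ is uniformly continuous because $z$ is.

  \emph{Step 2: The eigenvectors of $A'$.} Let $0\ne\psi\in\ker(i\beta I-A')$. Step~1, applied to $t\mapsto e^{i\beta t}\psi$, shows that $|\psi|\in\ker A'$. After normalisation we have $|\psi|=\varphi$, so $\psi=\overline h\varphi$ for a Borel function $h\colon K\to\bbT$. For $g\in C(\bbT)$ put $z_g(t):=g(e^{-i\beta t}h)\varphi$.

  The set of all $g$ with $z_g\in Y$ is a closed subspace of $C(\bbT)$ containing $\one$ and $w\mapsto\overline w$. It is closed under complex conjugation and, by Step~1, under taking moduli. By the lattice version of the Stone--Weierstra{\ss} theorem it equals $C(\bbT)$. Taking $g(w)=\overline w^{\,k}$ we find that $\psi_k:=\overline h^{\,k}\varphi$ lies in $\ker(ik\beta I-A')$. It spans this space by Theorem~\ref{thm:periodic}. For $k\ne0$ we have $\langle\psi_k,\one\rangle=0$, since $\one$ is a fixed vector. Hence the distribution of $h$ under $\varphi$ is the normalised Haar measure $dw$ on $\bbT$.

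  \emph{Step 3: The operator $J$.} Define $Jf\in L^\infty(\bbT)$ by
  \[
    \int_\bbT g\,Jf\,dw=\int_K g(h)\,f\,d\varphi\qquad(g\in L^1(\bbT)).
  \]
  Then $J$ is a positive contraction with $J\one=\one$, and the $k$-th Fourier coefficient of $Jf$ is $\langle\psi_k,f\rangle$. Comparing Fourier coefficients yields $JT(t)f=(Jf)(e^{i\beta t}\,\cdot\,)$. The rotates of $Jf$ thus depend continuously on the angle in the norm of $L^\infty(\bbT)$, so $Jf\in C(\bbT)$.

  If $f>0$, then $T(t)f\ge\varepsilon\one$ for some $t,\varepsilon>0$, and hence $Jf\ge\varepsilon\one$. The range of $J$ is rotation invariant, and for each $k$ it contains a function whose $k$-th Fourier coefficient is non-zero. It is therefore dense.

  \emph{Step 4: The limit of the norms.} Step~3 gives $\|T(t)f\|_\infty\ge\|Jf\|_\infty$ for all $t$. Choose $t_n\to\infty$ and $x_n\in K$ with $|(T(t_n)f)(x_n)|\to L:=\limsup_{t\to\infty}\|T(t)f\|_\infty$. Let $z$ be the trajectory given by Lemma~\ref{lem:traj}(i) for $\varphi_n=\delta_{x_n}$. It is positive by eventual positivity, it has mass one, and $|\langle z(0),f\rangle|=L$. With the Fej\'er kernels $F_N$, the weak$^*$ integrals
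  \[
    \nu_N:=\frac1\tau\int_0^\tau F_N(e^{i\beta r})\,z(r)\,dr
  \]
  are probability measures. As $z$ is a $\tau$-periodic trajectory, $\int_0^\tau e^{-ik\beta r}z(r)\,dr$ lies in $\ker(ik\beta I-A')$. By Step~2, $\nu_N=p_N(h)\varphi$ for a trigonometric polynomial $p_N$, which must satisfy $p_N\ge0$ and $\int p_N\,dw=1$. Consequently
  \[
    |\langle\nu_N,f\rangle|=\Bigl|\int_\bbT p_N\,Jf\,dw\Bigr|\le\|Jf\|_\infty .
  \]
  The function $r\mapsto\langle z(r),f\rangle$ is continuous, so Fej\'er's theorem gives $\langle\nu_N,f\rangle\to\langle z(0),f\rangle$. Hence $L\le\|Jf\|_\infty$.
\end{proof}

For countable peripheral spectrum we also obtain a spectral characterisation.

\begin{corollary}\label{cor:spectral}
  Let $A$ generate a real $C_0$-semigroup on $C(K)$. Let $\spb(A)$ be a pole of the resolvent with spectral projection $P$, and let $\sigma_\per(A)$ be countable. Assume {\upshape(a)} or {\upshape(b)} of Theorem~\ref{thm:conv}, or that $\sigma_\per(A)$ consists of poles. Then the following assertions are equivalent.
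  \begin{enumerate}[\upshape(i)]
  \item The semigroup is individually eventually strongly positive.
  \item The semigroup $(e^{t(A-\spb(A)I)})_{t\ge0}$ is bounded, $\spb(A)$ is the only eigenvalue of $A'$ in $\sigma_\per(A)$, and $P\gg0$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  ``(i) $\Rightarrow$ (ii)'' Poles are eigenvalues. So if $\sigma_\per(A)$ consists of poles, then (a) holds by Lemma~\ref{lem:PF}(i). In all cases Theorem~\ref{thm:conv} shows that $T(t)$ converges strongly to a strongly positive operator, which must be $P$. This implies (ii).

  ``(ii) $\Rightarrow$ (i)'' The pole is simple by boundedness, so $T(t)P=P$. On $\ker P$ the semigroup is bounded, its generator has countable spectrum on $i\bbR$, and the dual generator has no eigenvalue there. By the Arendt--Batty--Lyubich--V\~u theorem \cite[Theorem~V.2.21]{EN}, $T(t)\to0$ strongly on $\ker P$. Hence $T(t)\to P\gg0$ strongly.
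\end{proof}

By \cite[Proposition~3.1 and Theorem~4.4]{DGK}, the condition $P\gg0$ can be rewritten in terms of eigenvectors or of the resolvent near $\spb(A)$. If $\sigma_\per(A)$ consists of poles, each of its points is an eigenvalue of $A'$. Thus Corollary~\ref{cor:spectral} contains \cite[Theorem~1.1]{DGK}, even without the assumption that $\sigma_\per(A)$ is finite.

\section{Examples and optimality}\label{sec:examples}

We first realise alternative (II) on the torus and then transfer it to other spaces. We use a classical example of Furstenberg \cite{Fu}: there are $\alpha\in\bbT$, not a root of unity, and a continuous map $\phi\colon\bbT\to\bbT$ such that the homeomorphism
\[
  \theta(y,w):=(\alpha y,\phi(y)w)
\]
of $\bbT^2$ is minimal and has an invariant probability measure $\mu$ other than Haar measure.

\begin{proposition}\label{prop:torus}
  For each $\beta>0$ there is a bounded real $C_0$-semigroup $S(t)=e^{tA_1}$ on $C(\bbT^2)$ with the following properties.
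  \begin{enumerate}[\upshape(i)]
  \item $0$ is a simple pole of the resolvent, $\ker A_1$ is spanned by $\one$, and $\sigma(A_1)\cap i\bbR\subseteq i\beta\bbZ$.
  \item $\liminf_{t\to\infty}\min S(t)f>0$ for every $f>0$.
  \item $S(t)$ does not converge strongly.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Define
  \begin{align*}
    Wf&:=f\circ\theta, & (V(t)f)(y,w)&:=f(y,e^{i\beta t}w),\\
    (P_0f)(y,w)&:=\int_\bbT f(y,w')\,dw', & Pf&:=\Bigl(\int_{\bbT^2}f\,dy\,dw\Bigr)\one .
  \end{align*}
  These operators commute, $P_0-P$ is a projection, and $V(t)P_0=P_0$. Put
  \begin{equation}\label{eq:S}
    \begin{split}
      S(t)&:=V(t)\,e^{t(W-I)}\,e^{-t(P_0-P)}\\
      &\phantom{:}=V(t)e^{t(W-I)}-(1-e^{-t})\,e^{t(W-I)}(P_0-P).
    \end{split}
  \end{equation}
  This is a real $C_0$-semigroup. It is bounded, since $V(t)$ and $e^{t(W-I)}$ are positive and fix $\one$.

  (i) The decomposition $\im P\oplus\im(P_0-P)\oplus\ker P_0$ reduces the semigroup. On the first summand $S(t)=I$, and on the second $\|S(t)\|\le e^{-t}$. On the third the generator is $D+W-I$, where $D$ generates the restriction of $V$. This restriction has period $2\pi/\beta$ and no non-zero fixed vector. By the spectral inclusion theorem and (F3), $\sigma(D)\subseteq i\beta(\bbZ\setminus\{0\})$.

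  If $\lambda\in i\bbR\setminus\sigma(D)$, then $\dist(\lambda+1,\sigma(D))>1$, so $R(\lambda+1,D)$ has spectral radius less than $1$. The same holds for its product with the commuting contraction $W$. Hence
  \[
    \lambda I-(D+W-I)=\bigl(I-WR(\lambda+1,D)\bigr)\bigl((\lambda+1)I-D\bigr)
  \]
  is invertible. This proves (i).

  (ii) The space $\im(P_0-P)$ is the closed span of the functions $y^k$, $k\ne0$. These are eigenvectors of $W$ for the eigenvalues $\alpha^k$, and $\operatorname{Re}\alpha^k<1$. So the last term in \eqref{eq:S} tends to $0$ strongly.

  The Poisson weights $p_n(t)=e^{-t}t^n/n!$ are unimodal in $n$. With $p_{-1}:=0$ we obtain
  \[
    \|e^{t(W-I)}(I-W)\|\le\sum_{n\ge0}|p_n(t)-p_{n-1}(t)|=2\max_np_n(t)\to0 .
  \]
  Let $f>0$. By minimality and compactness, $f_N:=\frac1N\sum_{n<N}W^nf\ge\varepsilon\one$ for some $N\in\bbN$ and $\varepsilon>0$. Since $f-f_N\in\im(I-W)$, we conclude that $\liminf_{t\to\infty}\min S(t)f\ge\varepsilon$.

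  (iii) We have $W'\mu=\mu$. The first marginal of $\mu$ is invariant under the rotation by $\alpha$, so it is Haar measure, and $P_0'\mu=P'\mu$. By \eqref{eq:S}, $S(t)'\mu=V(t)'\mu$, which is periodic in $t$. If $S(t)$ converged strongly, this orbit would be constant. Then $\mu=P_0'\mu=P'\mu$ would be Haar measure, a contradiction.
\end{proof}

\begin{remark}
  By minimality, $e^{t(W-I)}\gg0$ for every $t>0$. The generator $W-I$ is bounded, but its dual has two independent fixed measures. So \eqref{E} cannot be dropped from Theorem~\ref{thm:conv}(i), even for positive semigroups.
\end{remark}

For the transfer we use Milutin's lemma \cite{Pe68,Di}. It states that if $\Gamma$ is a non-empty compact metrisable space and $\Delta$ is a Cantor set, then there are a continuous surjection $\pi\colon\Delta\to\Gamma$ and a positive operator $M\colon C(\Delta)\to C(\Gamma)$ with $M(g\circ\pi)=g$ for all $g\in C(\Gamma)$. We call $(\pi,M)$ a \emph{Milutin pair}. Versions with an interval in place of $\Delta$ are known; see \cite{Ta}. We need one in which $M$ annihilates no $f>0$.

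\begin{lemma}\label{lem:milutin}
  Let $K$ be a compact metrisable space without isolated points. There are a continuous map $\pi\colon K\to\bbT^2$ and a positive operator $M\colon C(K)\to C(\bbT^2)$ such that $M(g\circ\pi)=g$ for all $g\in C(\bbT^2)$, $Mf>0$ for all $f>0$, and $\dim\ker M=\infty$.
\end{lemma}
\begin{proof}
  Let $(O_n)_{n\ge1}$ be a base of non-empty open subsets of $K$. Every non-empty open subset of $K$ contains a Cantor set which is nowhere dense in $K$. For $n\ge0$ we construct
  \begin{itemize}
  \item pairwise disjoint nowhere dense Cantor sets $\Delta_n\subseteq K$, with $\Delta_n\subseteq O_n$ if $n\ge1$,
  \item closed squares $\Gamma_n\subseteq\bbR^2$ of side $2^{1-n}$ with sides parallel to the axes, and Milutin pairs $(\pi_n,M_n)$ for $\Delta_n$ and $\Gamma_n$,
  \item continuous maps $\Phi_n\colon K\to\bbR^2$ with $\Phi_n|_{\Delta_j}=\pi_j$ for $j\le n$.
  \end{itemize}
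  Choose $\Delta_0$ arbitrarily, put $\Gamma_0:=[-1,1]^2$, and let $\Phi_0$ be a Tietze extension of $\pi_0$. For $n\ge1$ choose a non-empty open subset of $O_n\setminus\bigcup_{j<n}\Delta_j$ which $\Phi_{n-1}$ maps into a square $\Gamma_n$ of side $2^{1-n}$. Take $\Delta_n$ inside this subset. By Tietze's theorem, some continuous map $K\to[-2^{1-n},2^{1-n}]^2$ equals $\pi_n-\Phi_{n-1}$ on $\Delta_n$ and vanishes on $\bigcup_{j<n}\Delta_j$. Adding it to $\Phi_{n-1}$ gives $\Phi_n$.

  The maps $\Phi_n$ converge uniformly to a continuous map $\Phi$ which extends every $\pi_n$. Let $q\colon\bbR^2\to\bbR^2/\bbZ^2\cong\bbT^2$ be the quotient map and put $\pi:=q\circ\Phi$. Choose continuous functions $\chi_n\colon\bbR^2\to[0,1]$ which are non-zero exactly on the interior of $\Gamma_n$, and define
  \[
    (\tilde Mf)(p):=\sum_{n\ge0}2^{-n}\sum_{\xi\in q^{-1}(p)\cap\Gamma_n}\chi_n(\xi)\,\bigl(M_n(f|_{\Delta_n})\bigr)(\xi)\qquad(p\in\bbT^2).
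  \]
  Each inner sum is continuous in $p$ and has at most four non-zero terms. So $\tilde M\colon C(K)\to C(\bbT^2)$ is a positive operator. The term $n=0$ shows that $\tilde M\one\gg0$, and we have $\tilde M(g\circ\pi)=g\,\tilde M\one$. If $f>0$, then $f$ is bounded away from zero on some $O_n$, so $\tilde Mf>0$. Thus $Mf:=\tilde Mf/\tilde M\one$ has the first two properties.

  Finally, $\pi(\Delta_0)=\bbT^2$. For $n\ge1$ we can therefore pick $x_n\in\Delta_n$ and $y_n\in\Delta_0$ with $\pi(x_n)=\pi(y_n)$. The functionals $\delta_{x_n}-\delta_{y_n}$ are linearly independent and annihilate $\{g\circ\pi\colon g\in C(\bbT^2)\}$. This space is a complement of $\ker M$, so $\dim\ker M=\infty$.
\end{proof}

It remains to add a strongly stable part with prescribed spectrum. This is in the spirit of \cite[Examples~5.7 and~5.8]{DGK}, where the stable part decays exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
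  The ``only if'' part of (ii) is contained in Theorem~\ref{thm:conv}. We construct the examples for (i) and (ii) simultaneously.

  For (i), let $L$ be a single point, $\pi\colon K\to L$ the constant map, $M$ the integral with respect to a probability measure of full support, and $A_1=0$ on $C(L)=\bbC$. For (ii), let $L=\bbT^2$, take $\pi$ and $M$ from Lemma~\ref{lem:milutin}, and take $A_1$ from Proposition~\ref{prop:torus} with $i\beta\bbZ\subseteq\Sigma$. In both cases put $\pi^*g:=g\circ\pi$. Then
  \[
    C(K)=\pi^*C(L)\oplus\ker M .
  \]

  The real part of $\ker M$ is an infinite-dimensional complemented subspace of $C(K;\bbR)$. By a theorem of Pe{\l}czy\'nski \cite{Pe60}, every such subspace contains a copy of $c_0$. By Sobczyk's theorem \cite{So}, a copy of $c_0$ in a separable space is complemented. Hence $\ker M\cong c_0(\bbN;\bbC^2)\oplus X$ for some Banach space $X$, by an isomorphism which respects real parts. We give $\bbC^2$ the Euclidean norm.

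  If $\Sigma=\{0\}$, put $G:=-I$ on $\ker M$. Otherwise choose a sequence $(i\gamma_n)$ in $\Sigma\setminus\{0\}$ whose set of subsequential limits is $\Sigma_0:=\overline{\Sigma\setminus\{0\}}$. Let $G$ act as $-I$ on $X$, and as the direct sum of the normal matrices
  \[
    \begin{pmatrix}-1/n&-\gamma_n\\ \gamma_n&-1/n\end{pmatrix}\qquad(n\in\bbN)
  \]
  on $c_0(\bbN;\bbC^2)$, with maximal domain. In either case $G$ generates a bounded real semigroup which converges strongly to $0$, and $\sigma(G)\cap i\bbR=\overline{\Sigma\setminus\{0\}}$. Define
  \[
    e^{tA}:=\pi^*e^{tA_1}M+e^{tG}(I-\pi^*M).
  \]
  This is a bounded real $C_0$-semigroup, and $A$ is similar to $A_1\oplus G$. Thus $\spb(A)=0$ and $\sigma_\per(A)=\Sigma$. Strong stability gives $\ker G=\{0\}$ and $\ker G'=\{0\}$, so \eqref{E} holds. If $0$ is isolated in $\Sigma$, then $0\in\varrho(G)$, and $0$ is a simple pole of $R(\cdot,A)$.

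  If $f>0$, then $Mf>0$, so $\liminf_{t\to\infty}\min e^{tA}f>0$. The semigroup is therefore individually eventually strongly positive. It converges strongly if and only if $e^{tA_1}$ does, which is the case in (i) but not in (ii).
\end{proof}

\begin{remark}
  (a) For $\Sigma=\{0,i,-i\}$ the generator constructed for (i) is bounded. The operator $e^A$ is power bounded and has individually eventually strongly positive powers. Its unimodular spectrum is $\{1,e^{i},e^{-i}\}$, which is not closed under taking powers. So the cyclicity theorem \cite[Theorem~7.1]{Gl} does not extend to individually eventually positive operators, a question left open in \cite[Remark~7.3(b)]{Gl}.

  (b) The non-convergent examples with a pole at $0$ cannot be uniformly eventually positive. Indeed, \cite[Proposition~4.1]{Ar} would then show that all peripheral spectral values are eigenvalues, and Lemma~\ref{lem:PF}(i) would give $\sigma_\per(A)=\{0\}$.
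\end{remark}

\section{Final remarks on general Banach lattices}\label{sec:final}

On lattices with order continuous norm, such as $L^p$ for $1\le p<\infty$, periodic behaviour at infinity is ruled out whatever the peripheral spectrum. For $u\in E_+$ we denote by $E_u$ the principal ideal generated by $u$. Recall that $u$ is \emph{quasi-interior} if $E_u$ is dense in $E$.

\begin{theorem}\label{thm:oc}
  Let $T(t)=e^{tA}$ be a bounded real $C_0$-semigroup on a Banach lattice $E$, and let $0$ be a pole of the resolvent. Suppose that for each $f>0$ the vector $T(t)f$ is a quasi-interior point of $E_+$ for all large $t$. Assume that $E$ has order continuous norm, or that $\sigma_\per(A)$ contains no progression. Then $T(t)$ converges strongly to $\varphi\otimes v$, where $v$ is quasi-interior and $\langle\varphi,f\rangle>0$ for all $f>0$.
\end{theorem}
\begin{proof}
  The pole is simple, so the semigroup is mean ergodic. Its mean ergodic projection $P$ is non-zero, and it is positive by eventual positivity. Hence there are $0<v\in\ker A$ and $0<\varphi\in\ker A'$. The vector $v=T(t)v$ is quasi-interior, and $\langle\varphi,f\rangle=\langle\varphi,T(t)f\rangle>0$ for $f>0$ and large $t$. We normalise so that $\langle\varphi,v\rangle=1$.

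  Let $g$ be real with $T(\tau)g=g$ for some $\tau>0$. For large $n$ we have $T(n\tau)g^\pm\ge g^\pm$, and testing with $\varphi$ gives equality. So each of the disjoint vectors $g^\pm$ is zero or quasi-interior, and one of them vanishes. In particular $\langle\varphi,g\rangle=0$ implies $g=0$. It follows that $P=\varphi\otimes v$ and $\dim\ker A'=1$. It also follows that $A$ has no eigenvalue $i\gamma\in i\bbR\setminus\{0\}$, since $\varphi$ would annihilate the corresponding eigenvectors.

  If $\sigma_\per(A)$ contains no progression, Theorem~\ref{thm:cyclic} completes the proof. Now let the norm be order continuous, so that order intervals are weakly compact. Suppose that $0\ne\psi\in\ker(i\gamma I-A')$ with $\gamma\in\bbR\setminus\{0\}$. Choose $f\in[0,v]$ with $\langle\psi,f\rangle\ne0$, and $t_0$ with $T(t)f\in[0,v]$ for all $t\ge t_0$. The means $\frac1n\int_{t_0}^{t_0+n}e^{-i\gamma t}T(t)f\,dt$ have a weak cluster point $g$. It satisfies $Ag=i\gamma g$ and $\langle\psi,g\rangle=\langle\psi,f\rangle\ne0$, which we have excluded. Hence $\beta=0$ in Theorem~\ref{thm:periodic}, and Theorem~\ref{thm:cyclic} applies again.
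\end{proof}

Under the smoothing condition of \cite[Theorem~5.2]{DGK2}, boundedness is automatic and the converse holds. We write $f\gg_u0$ if $f\ge cu$ for some $c>0$.

\begin{corollary}
  Let $A$ generate a real $C_0$-semigroup on a Banach lattice $E$, let $u\in E_+$ be quasi-interior, and let $e^{t_0A}E\subseteq E_u$ for some $t_0\ge0$. Suppose that $\spb(A)$ is a pole of the resolvent and that $\sigma_\per(A)$ contains no progression. Then the following assertions are equivalent.
  \begin{enumerate}[\upshape(i)]
  \item For each $f>0$ we have $e^{tA}f\gg_u0$ for all large $t$.
  \item $e^{t(A-\spb(A)I)}$ converges strongly to an operator $Q$ with $Qf\gg_u0$ for all $f>0$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  We may assume that $\spb(A)=0$.

  ``(i) $\Rightarrow$ (ii)'' By (F1) there is $0<v\in\ker A$. It satisfies $v\in E_u$ and $v\gg_u0$. For real $f$ we have $|e^{t_0A}f|\le cv$ for some $c>0$, and hence $|e^{tA}f|\le cv$ for large $t$. So the semigroup is bounded, and Theorem~\ref{thm:oc} applies.

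  ``(ii) $\Rightarrow$ (i)'' By the closed graph theorem, $e^{t_0A}$ is bounded from $E$ into $E_u$ with its gauge norm. So $e^{tA}f\to Qf$ in that norm, which implies (i).
\end{proof}

Two points are not settled here. If $\spb(A)$ is not isolated in $\sigma_\per(A)$ and this set contains a progression, then Remark~\ref{rem:general} decides convergence on $C(K)$, but we do not classify the non-convergent semigroups. We also do not know whether the boundedness assumption in Theorem~\ref{thm:oc} can be removed.

\end{document}
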